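# Multivariate Density Deconvolution from Two Replicates under Unknown Conditionally Heteroscedastic Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

When the measurement error law is unknown and changes with the true value, the deconvolution literature asks for at least three replicates per subject. Large dietary surveys provide two. This article shows that dependence among the components of the latent vector can replace the third replicate. The errors may change in spread and shape with the true values and may be arbitrarily dependent within a replicate. We require that they have conditional mean zero, that certain subvectors of the error depend only on their own true values, and that a completeness condition holds. In dimension at least four, two replicates then identify a generic, fully nonparametric latent density. Under a Gaussian copula with unknown marginals, dimension two suffices. The only ambiguity is reflection about the mean, which can occur only for weakly informative measurements. We prove posterior consistency for the latent distribution in both settings. For the copula model we also obtain an inversion inequality with unknown error law, contraction rates, and a matching minimax lower bound.

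**Some Key Words**: Canonical correlation, Copula, Density deconvolution, Hermite expansion, Identifiability, Measurement error, Posterior consistency.

**Short/Running Title**: Deconvolution from Two Replicates

## 1 Introduction

The long-term average intakes $x$ of several dietary components cannot be observed. Surveys record 24-hour recalls $w$ instead, and the density $f_x$ has to be recovered from them. The errors $w-x$ are skewed, grow with the true intakes, and are correlated across components reported on the same day. Their law must be learned from replicates, and the US National Health and Nutrition Examination Survey collects only two per subject.

This article gives conditions under which two replicates determine $f_x$ without a parametric or location-scale model for the errors.

Throughout, unprimed symbols refer to the true model and primed symbols to a competing one. For an index set $A$, $x_A$ is the corresponding subvector. The letters $c$ and $C$ denote positive constants that may change between occurrences.

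For errors independent of $x$, the sufficiency of two replicates goes back to Kotlarski (1967), with estimators developed by Li and Vuong (1998) and Delaigle et al. (2008). Gassiat et al. (2022) showed that dependence among latent components can identify an unknown error law. Their errors are independent of the signal and split into independent blocks.

Conditionally heteroscedastic errors were treated in Bayesian frameworks by Staudenmayer et al. (2008), Sarkar et al. (2014, 2018, 2021) and Roy and Sarkar (2021). For identifiability with an unknown error law, this literature appeals to Hu and Schennach (2008), whose setting has three conditionally independent measurements and completeness conditions. Roy and Sarkar (2021), our starting point, accordingly assume at least three replicates in their Gaussian copula model. They prove posterior consistency for the density of the recalls. They leave recovery of $f_x$ open, the obstacle being an inversion inequality that allows an unknown error law.

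Less is known about two measurements with signal-dependent errors. Hu and Sasaki (2017) treat a scalar latent variable under structural restrictions on the two measurement equations. Vandermeulen and Scott (2019) and Ritchie et al. (2020) treat finite mixtures with jointly irreducible components. Hu (2025) uses three measurement vectors and, in the nonlinear case, takes uniqueness of a two-replicate factorization as a hypothesis. In our problem the components of a recall cannot serve as additional conditionally independent measurements, because their errors are dependent.

The contributions of this article are as follows.

(a) For $d\ge4$, two replicates identify a generic latent density of unrestricted form (Theorems 1 and 2).

(b) For $d\ge2$, they identify the Gaussian copula model (Theorem 3).

(c) The posterior recovers the latent distribution although the error law is unknown. In the copula model it does so at the optimal rate over a smoothness class (Theorems 4 and 5, Proposition 2).

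To our knowledge, these are the first such results for two replicates and nonparametric, signal-dependent errors that are dependent across components. They have no analogue for $d=1$ (Proposition 1).

Section 2 collects preliminaries, and Section 3 states the main results. Section 4 shows what cannot be improved. Section 5 is a discussion. The longer proofs are in the supplementary material.

## 2 Preliminaries

### 2.1 Geometry of Two Replicates

A *model* consists of a density $f_x$ on $\mathbb R^d$ and a Markov kernel $K$. Given $x$, the replicates $w,\tilde w$ are independent with law $K(\cdot\mid x)$, and
$$E(w\mid x)=x,\qquad E\|w\|^2<\infty .$$
Let $P$ be the law of $(w,\tilde w)$. For bounded Borel $a$, write $Ka=E\{a(w)\mid x\}$. Let $H_A$ be the real Hilbert space of square integrable functions of $x_A$. We call an index set $A$

- **local** if the law of $w_A$ given $x$ depends only on $x_A$;
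- **complete** if it is local and the functions $Ka$, with $a$ a bounded function of $w_A$, are dense in $H_A$;
- **informative** if, for some Borel set $B$, $\Pr(w_A\in B\mid x)>2\Pr(w_A\in B)$ with positive probability.

For a local set, completeness is the usual injectivity condition: $\phi\in H_A$ and $E(\phi\mid w_A)=0$ imply $\phi=0$.

**Lemma 1.** *If $P'=P$, then $Ka\mapsto K'a$ extends to a linear isometry $U$ between the closed spans of these functions. It satisfies $U1=1$ and $Ux_\ell=x'_\ell$. If $A$ is complete in both models, then $UH_A=H'_A$.*

Indeed, $\langle Ka,Kb\rangle=E\{a(w)b(\tilde w)\}$ depends only on $P$, and $x_\ell$ is reached by truncating $w_\ell$. Two replicates thus determine a model up to a rotation of a Hilbert space. The problem is to find which rotations can occur.

One ambiguity is unavoidable. For $\sigma=\pm1$, put
$$J_\sigma\phi=E\phi+\sigma(\phi-E\phi),\qquad x^\sigma=Ex+\sigma(x-Ex).$$
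Let $F_w$ be the law of $w$. If $K(\cdot\mid x)\le2F_w$ almost surely, then $2F_w-K(\cdot\mid x)$ is a probability kernel with mean $x^{-1}$. It acts as $J_{-1}K$, so it gives the same $P$ and the same complete sets. An informative set rules out this reflection.

### 2.2 Hermite Expansions of Bounded Functions

Let $\gamma$ be the standard normal law and $h_k$ its orthonormal Hermite polynomials. For $p\in L^2(\gamma)$, write $p_k=\int ph_k\,d\gamma$. For a standard bivariate normal pair with correlation $\rho$, Mehler's formula states that
$$E\{p(z_1)q(z_2)\}=\sum_{k\ge0}\rho^kp_kq_k. \tag{1}$$

In the copula model, (1) will determine Hermite coefficients only up to sign. The following result recovers the signs.

**Lemma 2.** *For every $L\ge1$ there is an integer $D=D(L)\ge L$ with the following property. If $k\ge1$, $|p|\le1$, $|q|\le1$, and $|p_jq_j|<e^{-Dk}$ for $0\le j\le Dk$, then $|p_kq_{k+2}|\le e^{-Lk}$.*

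Related constraints on Hermite coefficients come from positivity (Sarmanov and Bratoeva, 1967) and from Gaussian decay (Vemuri, 2008). Lemma 2 uses only boundedness. It has no counterpart for $k=0$, which is why the reflection survives.

## 3 Deconvolution from Two Replicates

### 3.1 Nonparametric Latent Densities

Let $d\ge4$ and partition the components into four nonempty blocks. In this subsection, $x_1,\dots,x_4$ denote the blocks.

**Assumption 1.** The union of any two blocks is complete.

Take an ordered pair of distinct blocks $(\ell,m)$, and let $r<s$ be the other two. Condition on $x_\ell=t$, and let $L_t$ be the space of centered, square integrable functions of $x_m$ under the conditional law. On $L_t$, define
$$T_j(t)\psi=E\big[E\{\psi(x_m)\mid x_j,x_\ell=t\}\mid x_m,x_\ell=t\big],\qquad j=r,s.$$
These operators are self-adjoint. The eigenvalues of $T_j(t)$ are the squared nonlinear canonical correlations of $x_m$ and $x_j$ given $x_\ell=t$.

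**Assumption 2.** The density $f_x$ is continuous and positive on a product of four open sets and zero outside it. For each $(\ell,m)$, after removing a null set of values $t$:

(i) no closed subspace other than $\{0\}$ and $L_t$ is invariant under both $T_r(t)$ and $T_s(t)$;

(ii) different values of $t$ give different spectra of $T_r(t)$.

Part (ii) says that the conditional dependence changes with the conditioning value. Part (i) says that $x_m$ is related to the other two blocks in different ways. For instance, (i) holds if $T_r(t)$ has an eigenbasis with distinct eigenvalues and $T_s(t)$ has a simple eigenvalue whose eigenfunction is orthogonal to no member of that basis.

**Theorem 1.** *Let two models satisfy Assumption 1 and have $P'=P$. Let the true model satisfy Assumption 2. Then there is $\sigma\in\{-1,1\}$ such that $x'$ has the law of $x^\sigma$, and*
$$(K'a)(x^\sigma)=(J_\sigma Ka)(x)\quad\text{almost surely} \tag{2}$$
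*for every bounded function $a$ of two blocks. If some union of two blocks is informative, then $\sigma=1$. In that case $f_x$ and the conditional error law of every pair of blocks are identified.*

The competing density is unrestricted. The condition on the true density is generic.

**Theorem 2.** *Let $\nu\in\{0,1,\dots,\infty\}$. Among strictly positive $C^\nu$ densities on $[0,1]^d$, with the $C^\nu$ topology, Assumption 2 holds on a dense $G_\delta$ set.*

### 3.2 Gaussian Copula Densities

In a *Gaussian copula model*, $x_\ell=g_\ell(z_\ell)$ for $\ell=1,\dots,d$. The functions $g_\ell$ are unknown and strictly increasing, and $z\sim\mathrm{MVN}_d(0,R)$ with an unknown nonsingular correlation matrix $R$. This is the latent model of Sarkar et al. (2021) and Roy and Sarkar (2021). Its conditional canonical correlations are constant, so Assumption 2 fails and a different argument is needed.

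**Theorem 3.** *Let $d\ge2$, and let two Gaussian copula models have $P'=P$. Suppose that $\{1\}$ and $\{2\}$ are complete in both and that $R_{1\ell}\ne0$ for all $\ell$. Then $R'=R$, and $x'$ has the law of $x^\sigma$ for some $\sigma\in\{-1,1\}$. Equation (2) holds for bounded functions of $w_1$ or of $w_2$. If $\{1\}$ or $\{2\}$ is informative, then $\sigma=1$.*

The remaining $d-2$ components need only be conditionally unbiased. They may be zero-inflated or discrete, and their error laws may depend on all of $x$.

The first step is the identity
$$|R_{12}|=\sup_{a,b}\frac{\operatorname{cov}\{a(w_1),b(\tilde w_2)\}}{\big[\operatorname{cov}\{a(w_1),a(\tilde w_1)\}\operatorname{cov}\{b(w_2),b(\tilde w_2)\}\big]^{1/2}}, \tag{3}$$
where $a,b$ are bounded and the denominator is positive. The ratio is the correlation of $Ka$ and $Kb$, so (3) follows from (1) and completeness. It combines the attenuation correction of Spearman (1904) with the maximal correlation theorem of Gebelein (1941) and Lancaster (1957). Han et al. (2025) and Klindt et al. (2026) use (1) to identify deterministic transformations of Gaussian variables. Here the measurements are noisy, and all Hermite degrees must be recovered together with their signs.

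### 3.3 Connections with Classical Models

Every index set is local when $w_\ell$ is a function of $x_\ell$ and of a noise vector independent of $x$. This includes the models $w_\ell=x_\ell+s_\ell(x_\ell)\epsilon_\ell$ of Sarkar et al. (2018, 2021), with any joint law for $\epsilon$.

Completeness is easy to check in transformation models
$$\Lambda_\ell(w_\ell)=\psi_\ell(x_\ell)+e_\ell, \tag{4}$$
where $\Lambda_\ell,\psi_\ell$ are one-to-one and $e$ is independent of $x$, with a nonvanishing characteristic function. If $\phi\in H_A$ is orthogonal to all $Ka$ with $a=a(w_A)$, then $E[\phi\exp\{i\sum_{\ell\in A}t_\ell\psi_\ell(x_\ell)\}]$ vanishes identically, so $\phi=0$. Additive and multiplicative errors are special cases.

For rates in the copula model we need a quantitative form of completeness. Write $K_\ell a(z)=E\{a(w_\ell)\mid z_\ell=z\}$.

**Assumption 3.** There is $L$ such that, for all $\ell$ and all $t\ge k\ge1$, some $a$ satisfies $\|a\|_\infty\le e^{Lt}$ and $\|K_\ell a-h_k\|_{L^2(\gamma)}\le e^{-t}$.

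This holds in two standard cases of (4). Put $\psi=\psi_\ell\circ g_\ell$.

*Normal errors and linear $\psi$.* Let $y$ be the standardized version of $\Lambda_\ell(w_\ell)$ and $\rho$ its correlation with $z_\ell$. Then $\rho^{-k}h_k(y)$ has conditional mean $h_k(z_\ell)$. By the hypercontractive bound $\|h_k\|_4\le3^{k/2}$, truncating it at height $M$ costs at most $C^k/M$ in $L^2$.

*Ordinary smooth errors.* Suppose that $|Ee^{iue_\ell}|\ge c(1+|u|)^{-C}$ and that $\psi$ is $C^1$ with $|\log(d\psi/dz)|\le C(1+z^2)$. A Lipschitz cutoff of $h_k$ at $|z|=C\sqrt t$ costs at most $e^{-t}/2$. Since $|h_k(z)|\le Ce^{z^2/4}$, the cut-off function, viewed as a function of $\psi(z)$, has height, Lipschitz constant and support length at most $e^{Ct}$. Smooth it with a band-limited kernel of bandwidth $e^{-C_1t}$, with $C_1$ large. Dividing its Fourier transform by the error characteristic function gives $a$.

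### 3.4 Bayesian Inference

#### 3.4.1 An Inversion Inequality

**Assumption 4.** The true model is a Gaussian copula model with $d\ge2$ and $R_{1\ell}\ne0$ for all $\ell$. Every component is complete, some component is informative, and $\max_\ell Ew_\ell^4\le M_4$.

Let $\mathcal G$ be the class of all Gaussian copula models with local components and $\max_\ell Ew_\ell^4\le M_4$. Its members need not be complete or smooth. Define
$$|R|_1=\sum_{\ell<m}|R_{\ell m}|,\qquad \beta(N)^2=\sum_\ell\sum_{k>N}(g_\ell)_k^2 .$$
Then $\beta(N)\to0$. If each $g_\ell$ has $\alpha$ derivatives in $L^2(\gamma)$, then $\beta(N)=O(N^{-\alpha/2})$. For a set $\mathcal A$ of Borel functions $\mathbb R\to[-1,1]$, put
$$\delta_{\mathcal A}=\sup_{a,b\in\mathcal A}\max_{\ell,m}\big|E'\{a(w_\ell)b(\tilde w_m)\}-E\{a(w_\ell)b(\tilde w_m)\}\big|\le\|P'-P\|_1 .$$
Let $W_2$ denote the quadratic Wasserstein distance.

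**Theorem 4.** *Under Assumption 4, for every large $N$ there are $\Delta_N>0$ and a finite set $\mathcal A_N$, depending only on the true model, with the following property. Every model in $\mathcal G$ with $\delta_{\mathcal A_N}\le\Delta_N$ and $|R'|_1\le|R|_1+\Delta_N$ satisfies*
$$W_2(f'_x,f_x)\le C\{e^{-N/5}+\beta(N)\}.$$
*If Assumption 3 also holds, one can take $\Delta_N=e^{-CN}$ and $|\mathcal A_N|\le CN$. Hence, whenever $\Delta=\|P'-P\|_1+(|R'|_1-|R|_1)_+$ is small,*
$$W_2(f'_x,f_x)\le C\big[\Delta^c+\beta\{c\log(1/\Delta)\}\big].$$

Thus a competitor can imitate the data with a different latent law only by overstating the latent correlations. A prior that shrinks the correlations can exclude this.

#### 3.4.2 Posterior Consistency

We observe $n$ independent pairs with law $P$. Priors are on jointly measurable families of laws $P'$ dominated by one $\sigma$-finite measure.

**Theorem 5.** *(a) Let $\Pi$ be a prior on a compact metric space of models satisfying Assumption 1, on which $P'$ is weakly continuous and $f'_x$ is $L^1$ continuous. Suppose that the true model satisfies Assumptions 1 and 2, has an informative pair of blocks, and has $P$ in the Kullback–Leibler support of $\Pi$. Then, for every $\epsilon>0$, the posterior probability of $\{\|f'_x-f_x\|_1\ge\epsilon\}$ tends to zero almost surely.*

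*(b) Let Assumption 4 hold. Let $\Pi$ be a prior on $\mathcal G$ such that*
$$\Pi\{\mathrm{KL}(P,P')\le\epsilon_n,\ |R'|_1\le|R|_1+\epsilon_n\}\ge e^{-n\epsilon_n},$$
*where $\epsilon_n\to0$ and $n\epsilon_n\ge1$. Under the prior proportional to $\exp(-n\epsilon_n^{1/2}|R'|_1)\,d\Pi$, the posterior probability of $\{W_2(f'_x,f_x)>\epsilon\}$ tends to zero in probability for every $\epsilon>0$.*

*(c) If, in addition to the conditions of (b), Assumption 3 holds and $\epsilon_n=n^{-b}$ with $0<b<1$, then the posterior contracts in $W_2$ at rate $n^{-c}+\beta(c\log n)$ for some $c>0$.*

Parts (b) and (c) need no entropy condition. For $\alpha$-smooth $g_\ell$ the rate is $(\log n)^{-\alpha/2}$. For log-normal intakes with log-normal multiplicative errors it is polynomial in $n$, even under a nonparametric prior.

## 4 Limits of Recovery

One replicate cannot suffice: when $w$ has a density, the error-free model $x'=w$ fits the data exactly. With two replicates, completeness alone does not suffice.

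**Proposition 1.** *Let $f_x,f'_x$ be any two densities on $\mathbb R^d$ with bounded supports and the same mean and covariance matrix. There are kernels for which $\{1,\dots,d\}$ is complete in both models and $P'=P$.*

*Proof.* After an affine transformation, the mean is zero and the covariance is the identity. Choose orthonormal polynomial bases $(e_j)$ of $L^2(f_x)$ and $(e'_j)$ of $L^2(f'_x)$, each starting with $1,x_1,\dots,x_d$. Let $F$ be the uniform law on a centered cube with coordinate variance $b^2$. Choose an orthonormal polynomial basis $(\psi_j)$ of $L^2(F)$ starting with $1,w_1/b,\dots,w_d/b$. Put
$$K(dw\mid x)=\Big\{1+\sum_{j\ge1}c_je_j(x)\psi_j(w)\Big\}F(dw),$$
where $c_j=1/b$ for $j\le d$, and define $K'$ in the same way from $(e'_j)$. If $b$ is large and the remaining $c_j>0$ are small enough, both series converge uniformly and both kernels are positive. They have mean $x$. They are complete because $K\psi_j=c_je_j$ and $K'\psi_j=c_je'_j$. Both two-replicate laws have density $1+\sum_jc_j^2\psi_j(w)\psi_j(\tilde w)$ with respect to $F\otimes F$. ∎

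So locality cannot simply be dropped. For $d=1$ it is vacuous, and identification up to reflection fails. Taking products shows that it also fails for independent latent components in any dimension.

The logarithmic rate in Theorem 5(c) is optimal.

**Proposition 2.** *Fix $\alpha\ge1$ and a nonsingular $R$ with all $R_{1\ell}\ne0$. Consider the models with this $R$ that satisfy Assumptions 3 and 4 and $\beta(N)\le CN^{-\alpha/2}$, with sufficiently large fixed constants. Over this class,*
$$\liminf_{n\to\infty}\ \inf_{\hat F}\ \sup\ \Pr\{W_2(\hat F,f_x)\ge c(\log n)^{-\alpha/2}\}\ge1/2 .$$

## 5 Discussion

Two replicates reveal inner products between functions of the latent vector. Locality and completeness show which of these functions depend on which components. When the components are suitably dependent, this information determines the joint law up to one reflection.

The results have limits. The replicates must be conditionally independent and identically distributed. The rotation kernel of Roy and Sarkar (2021), applied to the whole vector, is not local. We therefore answer their question on recovering $f_x$ for their latent model with a nonparametric class of error laws, but not for that particular kernel. For unrestricted densities we prove consistency under compactly supported priors and give no rate. We do not know whether three blocks suffice generically. Posterior computation is not addressed.

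## Supplementary Material

The supplementary material, which follows the references, proves Lemma 2, Theorems 1–5 and Proposition 2.

---

# Supplementary Material: Proofs of Theoretical Results

## S.1 Proof of Theorem 1

Let $E_A$ be the projection on $H_A$, let $E_0$ be the projection on the constants, and put $Q=I-E_0$. We identify a bounded function with its multiplication operator.

The space $\mathcal H=H_{12}\ominus H_1$ is the direct integral of the spaces $L_t$ for $(\ell,m)=(1,2)$. For $j=3,4$, the operator $T_j=E_{12}E_{1j}$ preserves $\mathcal H$ and acts on it with fibers $T_j(t)$. We use two standard facts (Reed and Simon, 1978, Section XIII.16). A bounded operator that commutes with all bounded functions of $t$ acts fiberwise. The spectral projections of a fiberwise self-adjoint operator are computed fiberwise.

**Lemma S.1.** *Under Assumption 2, a bounded self-adjoint operator $G$ on $\mathcal H$ that commutes with $T_3$ and $T_4$ is multiplication by a unique bounded function of $x_1$.*

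*Proof.* For an open interval $O$ with rational endpoints, let $S_O$ be the set of $t$ for which the spectrum of $T_3(t)$ meets $O$. Equivalently, $1_O\{T_3(t)\}\ne0$. Let $\mathcal N$ be the smallest closed subspace that contains the range of $1_O(T_3)$ and is invariant under $T_3,T_4$.

Every bounded operator commuting with $T_3,T_4$ preserves $\mathcal N$. This applies to $G$ and to the functions of $x_1$. Hence the projection on $\mathcal N$ commutes with $G$ and acts fiberwise. By (i), almost every fiber of $\mathcal N$ is $\{0\}$ or $L_t$. It is nonzero on $S_O$, and $\mathcal N\subset1_{S_O}\mathcal H$ by minimality. The projection is therefore $1_{S_O}$.

By (ii), the countably many sets $S_O$ separate the points of a conull Borel set, so they generate its Borel $\sigma$-field. Thus $G$ commutes with all bounded functions of $x_1$ and acts fiberwise. The spectral subspaces of $G(t)$ are invariant under $T_3(t),T_4(t)$, so $G(t)$ is scalar by (i). The scalar is unique because $L_t\ne\{0\}$. ∎

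**Step 1: transporting multiplication operators.** Take $U$ from Lemma 1. For bounded functions $a'$ of $x'_1$ and $b'$ of $x'_2$, define commuting self-adjoint operators on $H_{12}$ by
$$\hat a=U^{-1}a'U,\qquad \hat b=U^{-1}b'U .$$
Since $U$ is isometric and $UH_A=H'_A$ for each pair $A$, it intertwines $E_A$ and $E'_A$. Multiplication by $a'$ commutes with $E'_{12},E'_{13},E'_{14}$. Hence $\hat a$ commutes with $T_3,T_4$ and preserves $H_{12}\cap H_{13}$. This intersection is $H_1$, because $f_x$ is positive on a product set.

Lemma S.1 and its version for $(\ell,m)=(2,1)$ give bounded functions $a(x_1)$ and $b(x_2)$ such that
$$\hat a=a\ \text{ on }H_{12}\ominus H_1,\qquad \hat b=b\ \text{ on }H_{12}\ominus H_2 .$$
The maps $a'\mapsto a$ and $b'\mapsto b$ are linear and multiplicative. Each has a nonconstant function in its range. Indeed, if $a'$ is one-to-one, it has no eigenvector because $x'_1$ has no atoms, so $a$ is not constant.

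**Step 2: using commutativity.** The self-adjoint operator $\Gamma=\hat b-b$ satisfies $\Gamma=E_2\Gamma E_2$. Write $f_{12},f_2$ for marginal densities, and consider
$$\phi=\frac{u(x_1)v(x_2)}{f_{12}},\qquad \tilde\phi=\frac{\tilde u(x_1)\tilde v(x_2)}{f_{12}},\qquad \int v=\int\tilde v=0 .$$
Here the four factors are bounded with compact supports in the respective open sets. Since $f_{12}$ is bounded below on compact sets, $\phi,\tilde\phi\in H_{12}$. Both are orthogonal to $H_1$, so $\hat a$ acts on them as $a$.

The relations $\hat a\hat b=\hat b\hat a$ and $ab=ba$ give $\langle a\phi,\Gamma\tilde\phi\rangle=\langle\Gamma\phi,a\tilde\phi\rangle$. As $E_2\phi=(\int u)\,v/f_2$, this reads
$$\Big(\int au\int\tilde u-\int u\int a\tilde u\Big)\ \big\langle v/f_2,\ \Gamma(\tilde v/f_2)\big\rangle=0 .$$
Choose $a$ nonconstant, $\int u=0$, $\int au\ne0$ and $\int\tilde u=1$. The functions $v/f_2$ are dense in $QH_2$, so $Q\Gamma Q=0$. Thus
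$$Q\hat bQ=QbQ\quad\text{for every }b'. \tag{S.1}$$

**Step 3: only a sign remains.** Apply (S.1) to $b'^2$ and subtract the square of (S.1). This gives $Q\hat bE_0\hat bQ=QbE_0bQ$. These operators are the tensor squares of the vectors $Q\hat b1$ and $Qb1$, so $Q\hat b1=\pm Qb1$. A real vector space is not the union of two proper subspaces. Hence one sign $\sigma_2$ works for all $b'$.

Apply this to a product $b'_0b'$ with $b_0$ nonconstant, and insert $I=Q+E_0$ between the factors:
$$\sigma_2Qb_0Qb1+\langle\hat b1,1\rangle\,\sigma_2Qb_01=Q\hat b_0\hat b1=\sigma_2Qb_0Qb1+(Eb)\,\sigma_2Qb_01 .$$
So $\langle\hat b1,1\rangle=Eb$. All four blocks of $\hat b$ relative to $E_0$ and $Q$ are now known, and $\hat b=J_{\sigma_2}bJ_{\sigma_2}$. By symmetry, $\hat a=J_{\sigma_1}aJ_{\sigma_1}$ for some sign $\sigma_1$.

Suppose that $\sigma_1\ne\sigma_2$, and take $a,b$ nonconstant. Then $b$ commutes with
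$$a-J_{-1}aJ_{-1}=2(E_0aQ+QaE_0)$$
and so preserves its range, which is $\operatorname{span}\{1,a\}$. This makes $b(x_2)$ a function of $x_1$, which is impossible. Hence $\sigma_1=\sigma_2=\sigma$.

**Step 4: recovering the law.** The unitary $V=J_\sigma U^{-1}:H'_{12}\to H_{12}$ satisfies $V1=1$, $Va'V^{-1}=a$ and $Vb'V^{-1}=b$. The products $a'b'$ generate $L^\infty(x'_1,x'_2)$ as a von Neumann algebra. Conjugation by $V$ therefore maps multiplication operators to multiplication operators.

It follows that $V$ preserves boundedness, products and expectations. So it preserves joint distributions of bounded variables and, by continuity, of square integrable ones. By Lemma 1, $V$ sends the coordinates of $(x'_1,x'_2)$ to those of $(x_1^\sigma,x_2^\sigma)$. Therefore
$$V\{\phi(x'_1,x'_2)\}=\phi(x_1^\sigma,x_2^\sigma)\quad\text{for bounded Borel }\phi . \tag{S.2}$$

The same argument applies to every pair of blocks. Two pairs sharing a block have the same sign. Otherwise, applying (S.2) for both pairs to an event of probability $1/4$ in that block, we would find an indicator $1_B$ of mean $1/4$ such that $J_{-1}1_B=1/2-1_B$ is also an indicator.

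A single isometry $J_\sigma U^{-1}$ thus serves all pairs, and
$$E\{\phi(x'_1,x'_2)\psi(x'_3,x'_4)\}=E\{\phi(x_1^\sigma,x_2^\sigma)\psi(x_3^\sigma,x_4^\sigma)\}$$
for all bounded $\phi,\psi$. So $x'$ has the law of $x^\sigma$. Applying (S.2) to $K'a$ gives (2). If $\sigma=-1$, then (2) with $a=1_B$ gives $K1_B\le2EK1_B$ almost surely, so no pair is informative. ∎

## S.2 Proof of Theorem 2

The space of densities is a Baire space, so it is enough to treat $(\ell,m,r,s)=(1,2,3,4)$. Write $t,y,z$ for the first three blocks and $d_1$ for the dimension of $t$.

Multiplication by $f(y\mid t)^{1/2}$ identifies $L_t$ with a subspace of $L^2(dy)$. Extended by zero, $T_3(t)$ becomes $YY^*$, where $Y$ has kernel
$$\frac{f(y,z\mid t)-f(y\mid t)f(z\mid t)}{\{f(y\mid t)f(z\mid t)\}^{1/2}} .$$
There is a similar formula for $T_4(t)$. Both operators are norm continuous in $(f,t)$.

**Step 1: sufficient conditions of type $G_\delta$.** For a polynomial $p(y)$ with rational coefficients, put
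$$\bar p_t=\Big\{p-f(\cdot\mid t)\int p\Big\}\Big/f(\cdot\mid t)^{1/2}.$$
These functions are dense in $L_t$. Let $d_{p,q}(f,t)$ be the operator norm distance from $\bar p_t\otimes\bar q_t$ to the algebra generated by $T_3(t),T_4(t)$. It is an infimum of continuous functions and is locally bounded. By Fatou's lemma, $f\mapsto\int d_{p,q}(f,t)\,dt$ is upper semicontinuous, so its zero set $Z_{p,q}$ is a $G_\delta$. If $f$ lies in every $Z_{p,q}$, then for almost every $t$ the closed algebra contains all rank one operators on $L_t$. This gives (i).

Let $O_N$ consist of those $f$ for which there is a compact set $G_N$ of volume greater than $1-2^{-N}$ such that $T_3(t)$ and $T_3(\tilde t)$ have different spectra whenever $t,\tilde t\in G_N$ and $\|t-\tilde t\|\ge1/N$. Spectra of self-adjoint operators are norm continuous in the Hausdorff distance, so $O_N$ is open. If $f$ lies in every $O_N$, then (ii) holds on the conull set $\liminf G_N$.

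It remains to prove that these sets are dense. Let $V_j$ be the span of the first $M+1$ monomials in block $j$, ordered by degree. Let $\mathcal F_M$ be the open convex set of strictly positive functions in $V_1\otimes\cdots\otimes V_4$. Normalization does not affect the operators, and the normalized members of $\bigcup_M\mathcal F_M$ are dense.

**Step 2: density of $Z_{p,q}$.** For $f\in\mathcal F_M$, both operators have range in the $M$-dimensional space
$$\mathcal E_t=\Big\{p/f(\cdot\mid t)^{1/2}:p\in V_2,\ \int p=0\Big\}$$
and vanish on its orthogonal complement. In a fixed basis of such $p$, their matrices are real analytic in $(f,t)$.

Consider the property that $T_3(t)$ has $M$ distinct positive eigenvalues and that the two matrices generate the full matrix algebra. It holds at
$$f=1+\sum_{i=1}^M\alpha_i\phi_i(y)\psi_i(z)+\alpha_0\chi(x_4)\sum_{i=1}^M\phi_i(y).$$
Here the $\phi_i\in V_2$, $\psi_i\in V_3$ and $\chi\in V_4$ are centered and orthonormal, and the $\alpha_i$ are small, positive and distinct. Indeed, $T_3=\operatorname{diag}(\alpha_i^2)$ and every entry of $T_4$ is $\alpha_0^2$.

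The property is ensured by the nonvanishing of a discriminant and two determinants, which are analytic and nonzero in this example. It therefore holds for almost every $(f,t)$. If $p,q\in V_2$, then $\bar p_t,\bar q_t\in\mathcal E_t$. So, for large $M$, almost every $f\in\mathcal F_M$ belongs to $Z_{p,q}$.

**Step 3: density of $O_N$.** Take $M>2d_1$. Consider the open set of triples $(f,t,\tilde t)$ with $t\ne\tilde t$ and with $M$ distinct positive eigenvalues at both points. On it, let $\Psi\in\mathbb R^M$ be the difference of the two ordered vectors of singular values of $Y$.

The smooth map $\Psi$ is a submersion. To see this, write the singular value decomposition as
$$f(y,z\mid t)=f(y\mid t)f(z\mid t)+\sum_{i=1}^M\varsigma_ip_i(y)q_i(z),$$
with $p_i\in V_2$ and $q_i\in V_3$ of integral zero. Choose an affine function $\omega(x_1)$ equal to one at $t$ and zero at $\tilde t$. Adding a small multiple of $\omega p_iq_i$ to $f$ leaves the conditional marginals unchanged. It moves $\varsigma_i$ at a nonzero rate and changes no other singular value at $t$ or $\tilde t$.

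Thus $\Psi^{-1}(0)$ is a manifold of dimension $\dim\mathcal F_M+2d_1-M<\dim\mathcal F_M$, and its projection on $\mathcal F_M$ is null. Together with Step 2, this shows that almost every $f\in\mathcal F_M$ satisfies (ii). By inner regularity, such an $f$ belongs to $O_N$. ∎

## S.3 Proof of Lemma 2

Replace $p,q$ by their parts with the parity of $k$. We may also assume that they have compact support, since the hypothesis consists of finitely many strict inequalities. Put $\epsilon=e^{-Dk}$ and $\hat p(t)=\int p(z)e^{-itz}dz$. Define
$$A_p(s)=\int_0^\infty t^s\hat p(t)e^{-t^2/2}\,dt .$$
By the Rodrigues formula, $\sqrt{j!}\,p_j=i^jA_p(j)/\pi$ when $j$ has the parity of $k$.

**Step 1: bounds for each factor.** On the disc $|s-k-3|\le13/4$ we have $\operatorname{Re}s\ge3/4$. The function $t^se^{-t^2/2}1_{\{t>0\}}$ then has Sobolev $H^1(\mathbb R)$ norm at most $C^k\sqrt{k!}$. By the Cauchy–Schwarz inequality, its Fourier transform has $L^1$ norm of at most the same order. Since $|p|,|q|\le1$,
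$$|A_p(s)|,\ |A_q(s)|\le C^k\sqrt{k!}\qquad(|s-k-3|\le13/4). \tag{S.3}$$

**Step 2: a generating function.** The function
$$S(\zeta)=\frac1{4\pi^2}\iint e^{-\zeta tu}\,\hat p(t)\hat q(u)\,e^{-(t^2+u^2)/2}\,dt\,du$$
is holomorphic for $|\operatorname{Re}\zeta|<1$ and has Taylor series $\sum_jp_jq_j\zeta^j$. It is also the integral of $p\otimes q$ against the bivariate normal density with complex correlation $\zeta$. That density has $L^1$ norm $\prod_\pm\{|1\pm\zeta|/(1\pm\operatorname{Re}\zeta)\}^{1/2}$. Hence
$$|S(\zeta)|\le2(1+|\zeta|)\qquad(|\operatorname{Re}\zeta|\le1/2).$$

Since $\sum_j|p_jq_j|\le1$, the hypothesis gives $\sum_j|p_jq_j|4^{-j}\le3\epsilon$. So $|S|\le3\epsilon$ on $|\zeta|\le1/4$. Fix $T\ge1$. Apply the two-constants theorem in the rectangle $|\operatorname{Re}\zeta|<1/2$, $|\operatorname{Im}\zeta|<T+1$ with this disc removed. It gives
$$|S(i\tau)|\le C_T\epsilon^{c_T}\qquad(0\le\tau\le T).$$

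Let $S^*$ be the Taylor polynomial of $S$ of degree $k+2$. By parity, $|(S-S^*)(i\tau)|\le3\epsilon(4\tau)^{k+4}$ for $\tau\le1/4$. Also $|S^*(i\tau)|\le3\epsilon(4\tau)^{k+2}$ for $\tau\ge1/4$. For $|s-k-3|\le1/2$, these bounds yield
$$\int_0^\infty\tau^{-\operatorname{Re}s-1}|(S-S^*)(i\tau)|\,d\tau\le C_T4^k\epsilon^{c_T}+CT^{-k}\le CT^{-k}. \tag{S.4}$$
The last inequality holds for all $k\ge1$ once $D$ is large in terms of $T$.

**Step 3: a bound for the product.** Let $\chi=\cos$ for even $k$ and $\chi=-i\sin$ for odd $k$. Then
$$S(i\tau)=\pi^{-2}\int_0^\infty\!\!\int_0^\infty\chi(\tau tu)\,\hat p(t)\hat q(u)\,e^{-(t^2+u^2)/2}\,dt\,du .$$
Let $\chi^*$ be the Taylor polynomial of $\chi$ of degree $k+2$. For $k+2<\operatorname{Re}s<k+4$, the integral $m(s)=\int_0^\infty\tau^{-s-1}(\chi-\chi^*)(\tau)\,d\tau$ converges absolutely. By the classical Mellin transforms of cosine and sine, it equals $\Gamma(-s)\cos(\pi s/2)$ or $i\Gamma(-s)\sin(\pi s/2)$, respectively. In both cases,
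$$|m(s)|=\frac{\pi}{2\,|\Gamma(s+1)\sin\{\pi(s-k)/2\}|}.$$
Fubini's theorem gives
$$\int_0^\infty\tau^{-s-1}(S-S^*)(i\tau)\,d\tau=\pi^{-2}m(s)A_p(s)A_q(s).$$
With (S.4), this shows that $|A_pA_q|\le C^kk!\,T^{-k}$ on $|s-k-3|\le1/2$.

**Step 4: separating the arguments.** Divide $A_p,A_q$ by $C^k\sqrt{k!}$, with $C$ a large absolute constant. By (S.3), the resulting functions $F,G$ are bounded by one on the larger disc, and $|FG|\le T^{-k}$ on the smaller disc.

The points $k$ and $k+2$ lie in the annulus between the two circles. From either point, harmonic measure dominates an absolute multiple $c$ of the uniform probability measure on the inner circle. The functions $\log|F|$ and $\log|G|$ are subharmonic and nonpositive, so
$$\log|F(k)|+\log|G(k+2)|\le c\max_{|s-k-3|=1/2}\log|FG|\le-ck\log T .$$
Thus $|p_kq_{k+2}|\le C^kT^{-ck}$. Choose $T$ large in terms of $L$, and then $D$ large in terms of $T$. ∎

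## S.4 Stability of Hermite Coefficients

**Lemma S.2.** *Let the true model be a Gaussian copula model with $d\ge2$, complete components and all $R_{1\ell}\ne0$. For every $N\ge2$ there are $\Delta\in(0,e^{-N}]$ and a finite set $\mathcal A_0$ with the following property.*

*Let $\mathcal A\supset\mathcal A_0$. Let a Gaussian copula model with local components satisfy $\delta_{\mathcal A}\le\Delta$ and $|R'|_1\le|R|_1+\Delta$. Then there are signs $\sigma_{\ell,k}$, depending on $k$ only through its parity, such that for all $a\in\mathcal A$, all $\ell,m$ and $1\le k\le N$,*
$$|(K'_\ell a)_k-\sigma_{\ell,k}(K_\ell a)_k|\le e^{-N},\qquad |\sigma_{\ell,k}\sigma_{m,k}(R'_{\ell m})^k-R_{\ell m}^k|\le e^{-N}. \tag{S.5}$$
*Under Assumption 3, one can take $\Delta=e^{-CN}$ and $|\mathcal A_0|\le CN$.*

*Proof.* By completeness, there are $L_1\ge2$ and functions $|b_{\ell,k}|\le1$ such that
$$(K_\ell b_{\ell,k})_k\ge2e^{-L_1k},\qquad (K_\ell b_{\ell,k})_{k+2}\ge2e^{-L_1k}\qquad(1\le k\le N).$$
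They are obtained by approximating $h_k+h_{k+2}$ and rescaling.

Put $D=D(2L_1)$, $N_1=DN$ and $\eta=e^{-C_0N_1}$, with $C_0$ large in terms of $R$. For $k\le N_1$, choose bounded $a_{\ell,k}$ with $\|K_\ell a_{\ell,k}-h_k\|\le\eta$, taking $a_{\ell,0}=1$. Let $M\ge1$ bound all of them. Set $\Delta=\eta/M^2$, and let $\mathcal A_0$ consist of the $b_{\ell,k}$ and the $a_{\ell,k}/M$. Under Assumption 3, $L_1$ does not depend on $N$ and we may take $M=e^{LC_0N_1}$. This gives the last assertion.

**Step 1: the correlations.** Let $e_{\ell,k}=K'_\ell a_{\ell,k}$. By (1) and the choice of $\Delta$,
$$\big|E\{e_{\ell,k}(z'_\ell)e_{m,j}(z'_m)\}-R_{\ell m}^k1_{\{j=k\}}\big|\le4\eta\qquad(0\le j,k\le N_1). \tag{S.6}$$
This includes $\ell=m$. Applying (1) to $e_{\ell,1},e_{m,1}$ gives
$$|R_{\ell m}|-4\eta\le(4\eta)^2+(1+4\eta)|R'_{\ell m}| .$$
So $|R'_{\ell m}|\ge|R_{\ell m}|-C\eta$ for every pair. The bound on $|R'|_1$ then gives $\big||R'_{\ell m}|-|R_{\ell m}|\big|\le C\eta$.

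**Step 2: the Hermite polynomials up to sign.** We use a stable form of the maximum principle of Fan (1949). Given $\ell$, choose $m\ne\ell$ with $R_{\ell m}\ne0$. Then $\rho=|R'_{\ell m}|$ is bounded away from zero and one.

By (S.6), the Gram matrices of $(e_{\ell,k})_k$ and $(e_{m,k})_k$ have norm at most $\kappa=1+4(N_1+1)\eta$. Hence the array
$$\pi_{kj}=\{(e_{\ell,k})_j^2+(e_{m,k})_j^2\}/(2\kappa),\qquad 0\le k\le N_1,\quad j\ge0,$$
has row and column sums at most one. By (1), (S.6) and Step 1,
$$\sum_j\rho^j\pi_{kj}\ge\rho^k-CN_1\eta .$$

For $i\le N_1$, put $c_{ij}=\sum_{k\le i}\pi_{kj}$ and $\theta_i=\sum_{j\le i}(1-c_{ij})$. The row bounds give $\sum_{j>i}c_{ij}\le\theta_i$. Summing the last display over $k\le i$, we obtain
$$CN_1^2\eta\ge\sum_{j\le i}\rho^j(1-c_{ij})-\sum_{j>i}\rho^jc_{ij}\ge\rho^i(1-\rho)\theta_i .$$
Therefore, for $i\ge1$,
$$\pi_{ii}=c_{ii}-c_{i-1,i}\ge1-\theta_i-\theta_{i-1}\ge1-C^{N_1}\eta .$$
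Since $\|e_{\ell,i}\|^2$ and $\|e_{m,i}\|^2$ are at most $\kappa$, there is a sign with $\|e_{\ell,i}-\sigma_{\ell,i}h_i\|^2\le C^{N_1}\eta$. We also have $e_{\ell,0}=1$ and set $\sigma_{\ell,0}=1$.

For $a\in\mathcal A$,
$$|\langle K'_\ell a,e_{\ell,k}\rangle-(K_\ell a)_k|\le M\Delta+\eta\le2\eta .$$
Combining this and (S.6) with the preceding approximation, and taking $C_0$ large, gives both inequalities in (S.5) for all $0\le k\le N_1$, with the smaller bound $e^{-N_1}$.

**Step 3: the signs.** Suppose that $\sigma_{\ell,k}\ne\sigma_{\ell,k+2}$ for some $1\le k\le N-2$. Put
$$u=K_\ell b_{\ell,k},\qquad u'=K'_\ell b_{\ell,k},\qquad p=\frac{u+\sigma_{\ell,k}u'}2,\qquad q=\frac{u-\sigma_{\ell,k}u'}2 .$$
Then $|p|,|q|\le1$. For $j\le Dk$,
$$|p_jq_j|=|u_j^2-u_j'^2|/4\le e^{-N_1}/2<e^{-Dk}.$$
But $p_k$ and $q_{k+2}$ are both at least $2e^{-L_1k}-e^{-N_1}/2>e^{-L_1k}$. This contradicts Lemma 2. ∎

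## S.5 Proof of Theorem 3

By (3), $|R'_{12}|=|R_{12}|$. Apply Lemma S.2 to the first two components, with $\mathcal A$ the set of all Borel functions bounded by one. Let $N\to\infty$ along a subsequence on which the four signs are constant. Then (S.5) holds with zero error. In terms of Lemma 1,
$$Uh_k(z_\ell)=\sigma_{\ell,k}h_k(z'_\ell),\qquad \ell=1,2,\quad k\ge1 .$$

A strictly increasing function has a positive first Hermite coefficient, and $Ux_\ell=x'_\ell$. So the odd signs are $+1$. The second part of (S.5), with $k=2$, shows that the even signs have a common value $\sigma$. Thus $\sigma_{\ell,k}=\sigma^{k+1}$.

For $u\in L^2(\gamma)$, write $u^\sigma(z)=u_0+\sigma\{u(\sigma z)-u_0\}$. We have shown that $K'_\ell a=(K_\ell a)^\sigma$ and $g'_\ell=g_\ell^\sigma$ for $\ell=1,2$.

For any $\ell\ge2$, the isometry preserves $E\{h_k(z_1)x_\ell\}$, so
$$R_{1\ell}^k(g_\ell)_k=\sigma^{k+1}(R'_{1\ell})^k(g'_\ell)_k,\qquad k\ge1 .$$
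The case $k=1$ shows that $R'_{1\ell}\ne0$ and $t=R_{1\ell}/R'_{1\ell}>0$. Equality of the variances of $x_\ell$ and $x'_\ell$ gives $\sum_{k\ge1}(t^{2k}-1)(g_\ell)_k^2=0$. Hence $t=1$ and $g'_\ell=g_\ell^\sigma$.

Now $x_\ell^\sigma=g'_\ell(\sigma z_\ell)$, and $\sigma z\sim\mathrm{MVN}_d(0,R)$. So $x'$ and $x^\sigma$ have Gaussian copulas and the same marginals. By Lemma 1 they also have the same covariances. By Hoeffding's covariance formula, the covariance of two strictly increasing functions of a standard normal pair is strictly increasing in the correlation, because the bivariate normal distribution function is. Thus $R'=R$, and $x'$ has the law of $x^\sigma$.

Evaluating $K'_\ell a=(K_\ell a)^\sigma$ at $\sigma z_\ell$ gives (2). An informative component excludes $\sigma=-1$, as in Section S.1. ∎

## S.6 Proof of Theorem 4

Let $B$ be a set witnessing informativeness, and let $a_N(w)=\max\{-1,\min(e^{-N/4}w,1)\}$. With the notation of Lemma S.2, take $\Delta_N=\Delta$ and $\mathcal A_N=\mathcal A_0\cup\{1,1_B,a_N\}$.

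Fix $\ell$ and extend the signs to all $k\ge1$ by parity. For $u\in L^2(\gamma)$, let $u^*$ have coefficients $u_0$ and $\sigma_{\ell,k}u_k$, $k\ge1$.

Let $u=K_\ell a$ and $u'=K'_\ell a$ with $a\in\mathcal A_N$. Their means and their squared norms differ by at most $e^{-N}$. By (S.5) and Parseval's identity, $\sum_{k>N}u_k'^2\le\sum_{k>N}u_k^2+CNe^{-N}$. Hence
$$\|u'-u^*\|^2\le CNe^{-N}+4\sum_{k>N}u_k^2 . \tag{S.7}$$

The fourth moment bound gives $\|g_\ell-e^{N/4}K_\ell a_N\|\le M_4^{1/2}e^{-N/4}$, and likewise for the competitor. Using $a_N$ in (S.7), we obtain
$$\|g'_\ell-g_\ell^*\|\le C\{e^{-N/5}+\beta(N)\}. \tag{S.8}$$

Since $(g_\ell)_1>0$ and $(g'_\ell)_1>0$, the odd signs are $+1$ for large $N$. The second part of (S.5), with $k=2$ and $m=1$, shows that all even signs agree.

Suppose they were $-1$, and take $u=K_\ell1_B$ for the informative component. Then $u^*(z)=2u_0-u(-z)$ has a fixed nonzero negative part, while $u'\ge0$. This contradicts (S.7) for large $N$. So $g_\ell^*=g_\ell$, and $|R'_{\ell m}-R_{\ell m}|\le e^{-N}$ by (S.5).

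Couple $z=R^{1/2}\xi$ and $z'=(R')^{1/2}\xi$, with $\xi$ standard normal. Since $\|R^{1/2}-(R')^{1/2}\|^2\le\|R-R'\|$, the correlation $\rho$ of $z_\ell$ and $z'_\ell$ is at least $1-Ce^{-N}$. By (1),
$$E\{g_\ell(z_\ell)-g_\ell(z'_\ell)\}^2=2\sum_k(1-\rho^k)(g_\ell)_k^2\le CNe^{-N}+4\beta(N)^2 .$$
Together with (S.8), this proves the first inequality. The second follows by taking $N=\lfloor c\log(1/\Delta)\rfloor$. ∎

## S.7 Proof of Theorem 5

(a) The models with $\|f'_x-f_x\|_1\ge\epsilon$ form a compact set. Their laws $P'$ form a weakly compact set, which does not contain $P$ by Theorem 1. By Schwartz (1965), when $P$ is in the Kullback–Leibler support of the prior, the posterior probability of each weak neighborhood of $P$ tends to one almost surely. This proves (a).

(b) and (c) Put $\lambda_n=n\epsilon_n^{1/2}$ and $\xi_n=\epsilon_n^{1/5}$. For (b), fix a large $N$. For (c), take $N=\lfloor c\log n\rfloor$ with $c$ small. In both cases, $\xi_n\le\Delta_N$ eventually.

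Let $\mathcal L_n$ be the likelihood ratio of a competitor to the truth. The posterior is proportional to the measure
$$d\mu_n=\mathcal L_n\exp\{-\lambda_n(|R'|_1-|R|_1)\}\,d\Pi .$$
On the set in the prior mass condition, $E(\log\mathcal L_n)_-\le n\epsilon_n+1$. Jensen's inequality on this set, followed by Markov's inequality, gives $\mu_n(\mathcal G)\ge\exp\{-O_P(n\epsilon_n)\}$.

By Fubini's theorem,
$$E\mu_n\{|R'|_1>|R|_1+\xi_n\}\le e^{-\lambda_n\xi_n}.$$

Let $\Omega_n$ be the event that all sample means of $a(w_\ell)b(\tilde w_m)$, with $a,b\in\mathcal A_N$, lie within $\xi_n/2$ of their true expectations. By Hoeffding's inequality,
$$\Pr(\Omega_n^c)\le2d^2|\mathcal A_N|^2e^{-n\xi_n^2/8}\to0 .$$
Under any competitor with $\delta_{\mathcal A_N}>\xi_n$, the event $\Omega_n$ has probability at most $2e^{-n\xi_n^2/8}$. Therefore
$$E\big[1_{\Omega_n}\mu_n\{\delta_{\mathcal A_N}>\xi_n\}\big]\le2\exp\big(\lambda_n|R|_1-n\xi_n^2/8\big).$$

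We have $n\epsilon_n=o(\lambda_n\xi_n)$ and $\lambda_n=o(n\xi_n^2)$. The posterior thus concentrates on the models with $\delta_{\mathcal A_N}\le\xi_n$ and $|R'|_1\le|R|_1+\xi_n$. Theorem 4 completes the proof. ∎

## S.8 Proof of Proposition 2

For $\omega\ge1$, let $v(z)=\omega^{-\alpha}\sin(\omega z)$. We define two models, indexed by $s=\pm1$, whose measurements are conditionally independent across components. Let the $e_\ell$ be standard normal.

For $\ell\ge2$, put $w_\ell=z_\ell+e_\ell$. With probability $1/2$, put $w_1=2z_1+e_1$. Otherwise put $w_1=\pm1$ with probabilities $\{1\pm sv(z_1)\}/2$. Then $g_1(z)=z+sv(z)/2$ is strictly increasing.

Component 2 is informative, and the fourth moments are bounded. Assumption 3 holds uniformly in $\omega$ by the normal case of Section 3.3, using test functions for $w_1$ that vanish at $\pm1$. Moreover,
$$v_k^2\le\omega^{-2\alpha}e^{-\omega^2}\omega^{2k}/k! ,$$
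so $\sum_kk^\alpha v_k^2\le C$ by the moments of the Poisson law. Both models therefore belong to the class.

Monotone coupling is optimal on the line, so the first latent marginals are at $W_2$ distance $\|v\|\ge\omega^{-\alpha}/2$.

Condition on the branches taken by $w_1,\tilde w_1$ and on all the normal measurements, whose joint law does not depend on $s$. Then $z_1$ is normal with variance at least some $c_0>0$ depending only on $R$. There are at most two binary measurements. Since $s^2=1$, their conditional law depends on $s$ only through $s$ times the conditional mean of $v(z_1)$. This mean is at most $e^{-c_0\omega^2/2}$ in absolute value.

The two laws of the full sample are therefore within total variation distance $Cne^{-c_0\omega^2/2}$. This tends to zero for $\omega^2=(4/c_0)\log n$, while the latent laws remain at distance at least $\omega^{-\alpha}/2$. Le Cam's two-point argument gives the result. ∎
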